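\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,enumitem}
\usepackage{geometry}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand*{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Short Proofs for Hard Capacitated $k$-facility Location Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of opening at most $k$ facilities with hard capacities so as to meet given demands at least total opening and service cost. Aardal, van den Berg, Gijswijt and Li proved that, for uniform opening costs, any $\alpha$-approximation algorithm for the uncapacitated $k$-median problem yields a $(1+2\alpha)$-approximation algorithm that opens at most $2k$ facilities, or $2k-1$ if the capacities are uniform.

We give a short proof of this theorem. It has no opening variables and no rounding step: the bound $2k$ is a count of the tight constraints in a transportation problem with one extra row. We also give short proofs, with better bounds, of their approximation scheme for a single client, their exact algorithm for uniform capacities and a fixed number of clients, and their result on capacitated facility location.
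\end{abstract}

\section{Introduction}
An instance of the capacitated $k$-facility location problem (CKFL) has a set $F$ of $n$ facilities, a set $D$ of $m\geq1$ clients, and an integer $k$ with $1\leq k\leq n$. Facility $i$ has capacity $s_i>0$ and opening cost $f_i\geq0$, and client $j$ has demand $d_j>0$. Facilities and clients lie in a metric space, and the distance $c_{ij}$ is the price of sending one unit from $i$ to $j$. All data are rational. A demand may be split among facilities, but capacities are \emph{hard}: no facility can be opened twice. Writing $x_{ij}$ for the amount sent from $i$ to $j$, and $y_i=1$ when $i$ is open, the problem is
\begin{alignat*}{2}
\OPT=\min\quad&\sum_{i\in F}\sum_{j\in D}c_{ij}x_{ij}+\sum_{i\in F}f_iy_i\\
\text{subject to:}\quad&\sum_{i\in F}x_{ij}=d_j,&&\forall j\in D,\\
&\sum_{j\in D}x_{ij}\leq s_iy_i,&&\forall i\in F,\\
&\sum_{i\in F}y_i\leq k,\quad x\geq0,\quad y\in\{0,1\}^F.\quad
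\end{alignat*}
The first term of the objective is the \emph{service cost}. A facility is \emph{used} if it sends a positive amount, and \emph{full} if it sends its whole capacity. Dropping the capacities and opening costs gives the uncapacitated $k$-median problem (UKM). Dropping the bound $k$ gives the capacitated facility location problem (CFL).

The main theorem of Aardal, van den Berg, Gijswijt and Li \cite{ABGL} concerns arbitrary capacities and uniform opening costs. It converts any $\alpha$-approximation algorithm for UKM into an algorithm that respects all capacities, opens at most $2k$ facilities and pays at most $(1+2\alpha)\OPT$. Our main purpose is to simplify its proof. This is done in Section~\ref{sec:main}, which needs only Observation~\ref{obs} below and can be read first. Sections~\ref{sec:single} and~\ref{sec:uniform} treat the two special cases that \cite{ABGL} solves without extra facilities.

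\subsection{Related Work}
For the capacitated $k$-median problem (CKFL with no opening costs) and uniform capacities, Korupolu, Plaxton and Rajaraman \cite{KPR} obtained a constant ratio with $(5+\epsilon)k$ facilities. After \cite{ABGL}, Shi Li reduced the number to $(1+\epsilon)k$, first for uniform capacities \cite{Li15} and then for arbitrary capacities when a facility may be opened twice \cite{Li16}. Dai and Li \cite{DL} recently reached $(1+\epsilon)k$ for arbitrary hard capacities, with ratio $O(\epsilon^{-5})$. These three algorithms rely on strengthened relaxations and do not give the ratio $1+2\alpha$. That ratio improves whenever $\alpha$ does; see \cite{Arya} for $\alpha=3+\epsilon$, and the preprints \cite{Buhai,OpenAI} for values below $2$.

The closest later work is by Cheng, Mo and Ding \cite{CMD}. For uniform capacities they obtain fewer than $2k$ facilities by cutting the clusters of a UKM solution into blocks and then converting soft capacities to hard ones as in \cite{Li15}. Their algorithm for non-uniform capacities includes a ``sparse start'' with at most $2k$ facilities. We know that step only from the overview in their paper, and claim no priority over it.

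For a single client and no cardinality constraint, fully polynomial time approximation schemes (FPTAS) appear in work on supplier selection \cite{Burke,Eremeev}. For CFL with uniform opening costs, the ratio $4.562+\epsilon$ of \cite{ABGL} has been lowered several times, most recently to $3+\epsilon$ by Friggstad and Wu \cite{FW}.

\subsection{Our Contributions and Techniques}
(i) For the main theorem we keep the outline of \cite{ABGL}: guess the number $l$ of open facilities, cluster the clients with the UKM algorithm, and take a vertex of a linear program. The original analysis bounds the number of fractional opening variables by computing ranks in $n+1$ subsystems. Uniform capacities need a further exchange argument. The cost is bounded by moving the demands to an auxiliary instance and back.

We bound the number of used facilities directly. If $l$ facilities are full, no other is used. If not, the tight constraints are at most $l$ demand equations, at most $l-1$ capacities and one budget, so at most $2l$ variables are positive. For uniform capacities the budget is redundant, which gives $2l-1$. The objective of our program is the true service cost, so its vertex is already the output, and a single inequality bounds its cost. Charging a facility for the fraction of its capacity in use is a classical device \cite{Balinski}, and so is the use of sparse vertices in approximation algorithms \cite{LST}.

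(ii) The single-client FPTAS of \cite{ABGL} guesses both the partly used facility and the most expensive full one, and runs $n^2$ scaled dynamic programs in total time $O(n^6/\epsilon)$. We guess neither and make one pass, in time $O(n^4\log n/\epsilon)$. The tools are standard: filling facilities in order of unit cost, and trimming a list of partial solutions \cite{IK,Woeginger}.

(iii) For uniform capacities and fixed $m$, the algorithm of \cite{ABGL} enumerates sets of facilities, spanning trees and their subgraphs, and completes each choice by a matching, in time $O(\binom nm n^3)$. We let the matching choose all the facilities. This removes the trees and gives time $O(n^3)$.

\medskip
We use two standard algorithms \cite{Schrijver}. An optimal vertex of a rational polytope can be found, or the polytope shown to be empty, in polynomial time. A cheapest assignment of at most $n$ objects to distinct members of an $n$-element set can be found in $O(n^3)$ time. Explicit running times count arithmetic operations. The only polyhedral fact we need is the following familiar one.

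\begin{observation}\label{obs}
Let $z$ be a vertex of a polyhedron defined by $z\geq0$ and further linear equations and inequalities. If $t$ of these further constraints are tight at $z$, then $z$ has at most $t$ positive coordinates.
\end{observation}
\begin{proof}
Otherwise some vector $v\neq0$, supported on the positive coordinates of $z$, is orthogonal to the $t$ tight rows. Then $z\pm\eta v$ are both feasible for small $\eta>0$, so $z$ is not a vertex.
\end{proof}

\section{The Single-sink Problem}\label{sec:single}
In this section there is one client, with demand $d$, and opening costs and capacities are arbitrary. Number the facilities so that their unit costs satisfy $c_1\leq\dots\leq c_n$. For $A\subseteq F$ put $s(A)=\sum_{i\in A}s_i$ and $C(A)=\sum_{i\in A}C_i$, where $C_i=f_i+c_is_i$.

Call $(A,t)$ a \emph{candidate} if $A\subseteq\{1,\dots,t-1\}$, $|A|<k$ and $s(A)+s_t\geq d$. Its \emph{value} is
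\[
C(A)+f_t+c_t\max\{0,d-s(A)\}.
\]
Opening $A\cup\{t\}$ and filling these facilities in order until the demand is met costs at most this value. Conversely, an optimal solution may be assumed to fill its open facilities in order and to use them all. Taking $t$ to be the last of them gives a candidate of value $\OPT$.

Let $0<\epsilon\leq1$ and $\theta=1+\epsilon/(2n)$. To \emph{trim} a list of sets, repeat the following until the list is exhausted. Let $\gamma$ be the least remaining value of $C(A)$, remove all sets with $C(A)\leq\theta\gamma$, and output one of them with largest $s(A)$.

\begin{algorithm}[ht]
\caption{An FPTAS for one client}\label{alg:single}
\begin{description}[leftmargin=*]
\item[Input] A single-client instance with $c_1\leq\dots\leq c_n$, and $0<\epsilon\leq1$.
\item[Output] A feasible solution of cost at most $(1+\epsilon)\OPT$, if the instance is feasible.
\item[Description]\mbox{}
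\begin{enumerate}
\item Let $L_t^0=\{\emptyset\}$ for $0\leq t<n$, and let $L_0^g$ be empty for $1\leq g<k$.
\item For $t=1,\dots,n-1$ and $1\leq g<k$, obtain $L_t^g$ by trimming
$L_{t-1}^g\cup\{A\cup\{t\}\mid A\in L_{t-1}^{g-1}\}$.
\item Among the candidates $(A,t)$ with $A\in\bigcup_gL_{t-1}^g$, take one of least value and return its solution.
\end{enumerate}
\end{description}
\end{algorithm}

\begin{theorem}
On a feasible instance, Algorithm~\ref{alg:single} returns a feasible solution of cost at most $(1+\epsilon)\OPT$ in time $O(n^4\log n/\epsilon)$.
\end{theorem}
\begin{proof}
For $t<n$, every $A\subseteq\{1,\dots,t\}$ with $|A|<k$ has a representative $A'\in L_t^{|A|}$ with
\[
s(A')\geq s(A)\quad\text{and}\quad C(A')\leq\theta^tC(A).
\]
This follows by induction on $t$: take the representative of $A\setminus\{t\}$, add $t$ if $t\in A$, and note that trimming loses no capacity and at most a factor $\theta$ in cost. Hence, if $(A,t)$ is a candidate of value $\OPT$, Step 3 sees a candidate $(A',t)$ of value at most $\theta^n\OPT\leq e^{\epsilon/2}\OPT\leq(1+\epsilon)\OPT$.

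During one trimming, each threshold $\gamma$ exceeds $\theta$ times the previous one. A positive threshold is a sum of fewer than $k$ of the numbers $C_i$, so it lies in $[C_i,kC_i]$, where $C_i$ is its largest term. Thus each list has at most $1+n(1+\log_\theta k)=O(n^2\log n/\epsilon)$ members. Store each set by its two totals and a pointer to its predecessor, and keep the lists sorted by cost. Then merging and trimming take linear time, and there are $nk\leq n^2$ lists.
\end{proof}

\section{The Problem with Uniform Capacities and Few Clients}\label{sec:uniform}
Here $s_i=s$ for all $i\in F$, and opening costs are arbitrary.

\begin{theorem}
CKFL with uniform capacities can be solved exactly in time $2^{O(m^2)}n^3$.
\end{theorem}
\begin{proof}
A \emph{load} is a vector $v\in\mathbb R^D_{\geq0}$ with $\sum_jv_j\leq s$. It is \emph{pure} if $v_j=s$ for some $j$. A solution consists of a list of at most $k$ loads summing to the demand vector $d$, together with an assignment of these loads to distinct facilities. Assigning $v$ to $i$ costs $f_i+\sum_jc_{ij}v_j$, so the best assignment for a given list takes $O(n^3)$ time. It remains to produce $2^{O(m^2)}$ lists, one of which belongs to an optimal solution.

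Let $S$ be the open set of an optimal solution, with $|S|$ minimum, and let $x$ be an optimal vertex of the transportation problem from $S$ to $D$. By minimality every facility in $S$ is used. By Observation~\ref{obs}, the number of positive entries of $x$ minus the number of full facilities is at most $m$. A facility contributes $0$ to this difference if its load is pure, and at least $1$ otherwise. So the number $h$ of impure loads is at most $m$.

Let $a_j$ be the number of pure loads serving client $j$. Then $0\leq d_j-sa_j\leq ms$, which leaves at most $m+1$ possible values of $a_j$. The impure loads form a point of the polytope $P(h,a)$ of all $h$-tuples of loads with sum $d-sa$. With the assigned facilities held fixed, the cost is an affine function on $P(h,a)$, so we may take this point to be a vertex.

It therefore suffices to try all such pairs $(h,a)$ with $h+\sum_ja_j\leq k$, and all vertices of $P(h,a)$. There are at most $(m+1)^{m+1}$ pairs. Each polytope is given by $m$ equations and at most $m^2+m$ inequalities in at most $m^2$ variables, so its vertices can be listed in time $2^{O(m^2)}$ by trying every set of tight inequalities.
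\end{proof}

\section{The Problem with Non-uniform Capacities}\label{sec:main}
We now prove the main theorem. The capacities and the number of clients are arbitrary, and $f_i=f$ for all $i\in F$.

\subsection{An Approximation Algorithm Using at Most $2k$ Facilities}
A \emph{clustering} is a partition of $D$ into nonempty sets $T_1,\dots,T_q$, with centers $p_1,\dots,p_q\in F$. Its cost is $K=\sum_r\sum_{j\in T_r}d_jc_{p_rj}$. Thus UKM asks for a cheapest clustering with $q\leq k$. Given a clustering, let
\[
b_r=\sum_{j\in T_r}d_j\qquad\text{and}\qquad \bar c_{ir}=\sum_{j\in T_r}\frac{d_j}{b_r}\,c_{ij}
\]
be the demand of cluster $r$ and its average distance from facility $i$. For an integer $l\geq1$, let $\mathrm{LP}(l)$ be the following program in variables $z_{ir}\geq0$.
\begin{alignat}{2}
\min\quad&\sum_{i,r}\bar c_{ir}z_{ir}\nonumber\\
\text{subject to:}\quad&\sum_iz_{ir}=b_r,&&r=1,\dots,q,\label{demand}\\
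&\sum_rz_{ir}\leq s_i,&&\forall i\in F,\label{capacity}\\
&\sum_{i,r}z_{ir}/s_i\leq l.\qquad\label{budget}
\end{alignat}
We read a feasible $z$ as a way of serving the clients: open the used facilities, and share each shipment within its cluster in proportion to demand,
\begin{equation}\label{share}
x_{ij}=z_{ir}\,d_j/b_r\qquad(j\in T_r).
\end{equation}
This meets every demand by (\ref{demand}) and respects every capacity by (\ref{capacity}). Its service cost is exactly the objective value of $z$.

\begin{lemma}\label{lem:count}
A vertex of $\mathrm{LP}(l)$ uses at most $l+q$ facilities, and at most $l+q-1$ if the capacities are uniform.
\end{lemma}
\begin{proof}
Each full facility contributes $1$ to the left side of (\ref{budget}). So if $l$ facilities are full, no other facility is used, and we are done. Otherwise at most $q+(l-1)+1$ of the constraints (\ref{demand})--(\ref{budget}) are tight, and by Observation~\ref{obs} at most $l+q$ variables are positive. If the capacities are uniform, (\ref{demand}) fixes the left side of (\ref{budget}). Deleting (\ref{budget}) then leaves the nonempty feasible region unchanged and lowers the count by one.
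\end{proof}

\begin{lemma}\label{lem:cost}
If $l$ facilities can serve all clients within their capacities at service cost $C$, then $\mathrm{LP}(l)$ has a feasible solution of value at most $C+2K$.
\end{lemma}
\begin{proof}
Let $x^*$ be such a service and put $z_{ir}=\sum_{j\in T_r}x^*_{ij}$. This satisfies (\ref{demand}) and (\ref{capacity}), and also (\ref{budget}) because each of the $l$ facilities contributes at most $1$. For $j,j'\in T_r$ the triangle inequality gives $c_{ij'}\leq c_{ij}+c_{p_rj}+c_{p_rj'}$. Averaging over $j'$ with weights $d_{j'}/b_r$ gives $\bar c_{ir}\leq c_{ij}+c_{p_rj}+\bar c_{p_rr}$. Since $\sum_ix^*_{ij}=d_j$,
\[
\sum_{i,r}\bar c_{ir}z_{ir}
\leq\sum_r\sum_{j\in T_r}\sum_ix^*_{ij}\,(c_{ij}+c_{p_rj}+\bar c_{p_rr})
=C+K+\sum_rb_r\bar c_{p_rr}=C+2K.\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{CKFL with uniform opening costs}\label{alg:main}
\begin{description}[leftmargin=*]
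\item[Input] An instance with uniform opening costs, and an $\alpha$-approximation algorithm for UKM.
\item[Output] A solution with at most $2k$ open facilities and cost at most $(1+2\alpha)\OPT$, if the instance is feasible.
\item[Description] For $l=1,\dots,k$:
\begin{enumerate}
\item Run the UKM algorithm to find a clustering with at most $l$ clusters.
\item If $\mathrm{LP}(l)$ is feasible, find an optimal vertex and record the solution (\ref{share}).
\end{enumerate}
Return the cheapest recorded solution.
\end{description}
\end{algorithm}

\begin{theorem}[Aardal, van den Berg, Gijswijt and Li \cite{ABGL}]\label{thm:main}
Given an $\alpha$-approximation algorithm for UKM and a feasible instance of CKFL with uniform opening costs, Algorithm~\ref{alg:main} finds in polynomial time a solution that meets all demands, respects all capacities and costs at most $(1+2\alpha)\OPT$. It opens at most $2k$ facilities, and at most $2k-1$ if the capacities are uniform.
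\end{theorem}
\begin{proof}
The algorithm makes $k$ calls to the UKM algorithm and solves $k$ linear programs. As $q\leq l\leq k$, Lemma~\ref{lem:count} gives the bounds on the number of facilities for every recorded solution.

Suppose an optimal solution opens $l$ facilities and has service cost $C$, so that $\OPT=lf+C$. Sending every client to the nearest of these facilities gives a clustering of cost at most $C$. Hence $K\leq\alpha C$ in iteration $l$. By Lemmas~\ref{lem:count} and~\ref{lem:cost}, this iteration records a solution of cost at most
\[
(l+q)f+C+2K\leq2lf+(1+2\alpha)C\leq(1+2\alpha)\OPT.\qedhere
\]
\end{proof}

Local search is a $(3+\epsilon)$-approximation algorithm for UKM for every fixed $\epsilon>0$ \cite{Arya}. This gives the numerical form of the theorem stated in \cite{ABGL}.

\begin{corollary}
For every fixed $\epsilon>0$, CKFL with uniform opening costs has a $(7+\epsilon)$-approximation algorithm that opens at most $2k$ facilities, or $2k-1$ for uniform capacities.
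\end{corollary}

\subsection{Extension to Capacitated Facility Location}
The same two lemmas apply when the number of facilities is unrestricted. Part (a) below is the reduction of \cite{ABGL}. Part (b) reaches their numerical bound without a bicriteria algorithm.

\begin{theorem}
CFL with uniform opening costs can be approximated in polynomial time within a factor of
\begin{itemize}
\item[(a)] $\max\{1+2\beta,1+\delta\}$, given a polynomial time algorithm that for each $l$ finds a clustering with at most $\delta l$ clusters and at most $\beta$ times the optimal $l$-median cost;
\item[(b)] $1+2\rho$, given a $\rho$-approximation algorithm for uncapacitated facility location, that is, for minimizing $qf+K$ over all clusterings.
\end{itemize}
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with $k=n$, using the given algorithm in Step 1; in case (b) the clustering does not depend on $l$. Write $\OPT=lf+C$ as before. By Lemmas~\ref{lem:count} and~\ref{lem:cost}, iteration $l$ records a solution of cost at most $\OPT+qf+2K$. In case (a) this is at most $(1+\delta)lf+(1+2\beta)C$. In case (b) we have $qf+K\leq\rho\,\OPT$, so it is at most $(1+2\rho)\OPT$.
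\end{proof}

Chudak and Shmoys \cite{CS} achieve $\rho=1+2/e$, so part (b) gives the ratio $3+4/e<4.472$. This implies the bound $4.562+\epsilon$ of \cite{ABGL}, though it does not match the ratio of \cite{FW}.

\end{document}
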